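\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath,amscd}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\spc}{(\omega+1)^\omega}
\newcommand{\tr}{(\omega+1)^{<\omega}}
\newcommand{\har}{{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A direct approach to wide trees and the Stepr\=ans forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Sabok proved that the Stepr\=ans forcing is equivalent to
  the forcing with wide trees. We give a short proof, which
  consists of one Lusin scheme and one application of the
  Baire category theorem. It uses no determinacy, no
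  elementary submodels and no embedding of the Pawlikowski
  function. The same scheme yields continuous reading of
  names in the Baire topology. In a separate section we
  recover the embedding as well, by a finite injury
  construction.
\end{abstract}

\maketitle

\section{Introduction}

A forcing with the Borel sets outside a $\sigma$-ideal
becomes much easier to handle once a dense family of its
conditions has been described by trees. The classical
instances are the perfect set theorem, for Sacks forcing, and
the theorem of Kechris and Saint Raymond on superperfect
sets, for Miller forcing.

We are concerned with the ideal $I_P$ of sets on which the
Pawlikowski function $P$ is $\sigma$-continuous (see
\cite{CMPS}). The associated forcing goes back to
\cite{Stpr} and bears the name of Stepr\=ans. Its tree
description is due to Sabok \cite{Sab}, who introduced wide
trees, showed that they form an equivalent forcing, and
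deduced continuous reading of names in the Baire topology.
He also showed that $I_P$ is not generated by closed sets in
that topology, so the general theory of ideals generated by
closed sets does not apply.

The equivalence has two halves: every Borel set outside $I_P$
contains a wide set, and no wide set is in $I_P$. In
\cite{Sab} the first half is proved by a fusion which starts
from the following result, obtained by Borel determinacy.

\begin{theorem}[Zapletal, \cite{Zpl}]\label{compact}
  If a Borel function $f:\omega^\omega\to\omega^\omega$ is
  not $\sigma$-continuous on a Borel set $B$, then it is not
  $\sigma$-continuous on some compact subset of $B$.
\end{theorem}

The second half is proved there by embedding $P$ into its
restriction to a given wide set. This takes Cohen generics
over a countable model and an induction on Cantor--Bendixson
rank, with estimates of Hausdorff distances. Continuous
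reading of names then requires a further fusion.

The first half can also be derived from Solecki's dichotomy,
by which $P$ embeds into every Baire class~1 function that is
not $\sigma$-continuous \cite{Sol}, in the form extended to
Borel and analytic functions \cite{Zpl,Sab2,PS}; see also
\cite{Debs,Lutz}. Of these arguments, the one of Pawlikowski
and Sabok \cite{PS} uses only combinatorics and topology. It
builds a two-dimensional system of analytic sets, again under
Hausdorff distance constraints.

We will show that neither compact sets nor embeddings are
needed. A wide set only has to be closed in the Baire
topology, so it can be built inside a given Borel set one
node at a time, with no coordination between different nodes.
Conversely, a set on which $P$ is continuous is nowhere dense
in the Baire topology of any wide set. Section~\ref{sec:char}
contains the entire proof. Apart from the Baire category
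theorem, it relies only on the textbook fact that a Borel
function becomes continuous in a finer Polish topology.
Continuous reading of names is read off in
Section~\ref{sec:crn}. The embedding constructed in
\cite{Sab} is of interest in itself, so we give a short proof
of its existence in Section~\ref{sec:factor}. We do not
revisit the other topics of \cite{Sab}, such as Axiom~A.

Several ingredients have predecessors. Lemma~\ref{boundary}
is a version for arbitrary sets of the key lemma of
\cite{Sab2}; compare also \cite[Lemma~1]{PS}. A node whose
siblings accumulate to all of its points appears in the proof
of continuous reading of names in \cite{Sab}, where it is
found inside a tree already known to be wide. The category
argument extends the one given in \cite{CMPS} for the whole
space. Finite injury is a standard tool of computability
theory, and is natural here because $P$ is a form of the
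Turing jump (cf. \cite{Lutz}). Priority methods have also
been used in work announced by Marks and Montalb\'an on
generalizations of Solecki's dichotomy. References to the
contents of \cite{Sab,Sab2,PS} are to the arXiv versions.

\section{Definitions and notation}\label{sec:def}

Let $X=\spc$. For $\sigma\in\tr$ the cylinder $[\sigma]$ is
the set of points of $X$ which extend $\sigma$. By a tree we
mean a nonempty set $T\subseteq\tr$ which is closed under
initial segments and has no terminal nodes. Its set of
branches is $\lim T$.

The \emph{Cantor topology} of $X$ is the product of the order
topologies on $\omega+1$. It is compact and metrizable, and
its countably many clopen sets form a base. The \emph{Baire
topology} is the finer Polish topology generated by the
cylinders. The two have the same Borel sets. Topological
terms refer to the Cantor topology unless we say otherwise.
Thus a cylinder is closed and Baire-open, and $\lim T$ is
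Baire-closed.

The function $P:X\to\omega^\omega$ is given by
$P(x)(n)=x(n)+1$ for finite $x(n)$, and $P(x)(n)=0$ for
$x(n)=\omega$. It is a homeomorphism with respect to the
Baire topology of $X$. Therefore, for any $A\subseteq X$, the
restriction $P\har A$ is continuous if and only if
\begin{equation}\label{cont}
  \text{whenever $x\in A\cap[\sigma]$, some clopen $U\ni x$
    has $U\cap A\subseteq[\sigma]$.}
\end{equation}
The $\sigma$-ideal $I_P$ consists of the countable unions of
such sets $A$. A set outside $I_P$, Borel or not, is called
\emph{positive}. The Stepr\=ans forcing $\St$ is the family
of positive Borel sets, ordered by inclusion.

We will use the following fact \cite[13.1 and 13.11]{Kec}. If
$B$ is a Borel subset of a Polish space and
$f:B\to\omega^\omega$ is Borel, then there is a Polish
topology on $B$ which refines the subspace topology and makes
$f$ continuous.

\section{Characterization of the Stepr\=ans forcing}
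\label{sec:char}

Given a tree $T$ with $D=\lim T$, put $D_\tau=D\cap[\tau]$.
For $\tau,\tau'\in T$ write $\tau\lhd\tau'$ if
$\tau\subseteq\tau'$ and $D_{\tau'}$ is nowhere dense in
$D_\tau$. As $[\tau']$ is closed, the last condition says
that
\begin{equation}\label{nwd}
  \text{every clopen set which meets $D_{\tau'}$ also meets
    $D_\tau\setminus[\tau']$.}
\end{equation}

\begin{definition}[Sabok, \cite{Sab}]
  The tree $T$, and also the set $\lim T$, is \emph{wide} if
  for each $\tau\in T$ there is $\tau'\in T$ with
  $\tau\lhd\tau'$. The wide trees under inclusion form the
  poset $\Q$.
\end{definition}

\begin{theorem}[Sabok, \cite{Sab}]\label{trees}
  The map $T\mapsto\lim T$ is an isomorphism of $\Q$ onto a
  dense subset of $\St$. In particular, the two forcings are
  equivalent.
\end{theorem}

\begin{proof}
  We have $T\subseteq T'$ if and only if $\lim
  T\subseteq\lim T'$. The map takes values in $\St$ by
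  Proposition~\ref{positive} below, and its range is dense by
  Proposition~\ref{dense}, applied to a constant function.
\end{proof}

\begin{proposition}\label{positive}
  Every wide set is positive.
\end{proposition}

\begin{proof}
  Suppose that $D=\lim T$ is wide and $D=\bigcup_n X_n$ with
  each $P\har X_n$ continuous. By the Baire category theorem,
  some $X_n$ is Baire-dense in $D_\tau$ for some $\tau\in T$.
  Take $\tau'$ with $\tau\lhd\tau'$, and $x\in
  X_n\cap[\tau']$. By \eqref{cont} there is a clopen $U\ni x$
  with $U\cap X_n\subseteq[\tau']$. Then $(U\cap
  D_\tau)\setminus[\tau']$ is Baire-open in $D_\tau$ and
  misses $X_n$. It is nonempty by \eqref{nwd}, a
  contradiction.
\end{proof}

For the other half we first find an analogue of \eqref{nwd}
inside an arbitrary positive set.

\begin{lemma}\label{boundary}
  For every positive $A$ there are $\sigma\in\tr$ and a
  positive $E\subseteq A\cap[\sigma]$ such that $(U\cap
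  A)\setminus[\sigma]$ is positive for every open $U$ which
  meets $E$.
\end{lemma}

\begin{proof}
  Consider the countably many sets $(U\cap
  A)\setminus[\sigma]$ with $U$ clopen and $\sigma\in\tr$,
  and let $N\in I_P$ be the union of those which are in
  $I_P$. Let $E_\sigma$ be the set of $x\in A\cap[\sigma]$
  such that $(U\cap A)\setminus[\sigma]$ is positive for all
  clopen $U\ni x$, and put
  $$R=A\setminus\Big(N\cup\bigcup_\sigma E_\sigma\Big).$$
  If $x\in R\cap[\sigma]$, then $x\notin E_\sigma$, so some
  clopen $U\ni x$ has $(U\cap A)\setminus[\sigma]\subseteq
  N$, and hence $U\cap R\subseteq[\sigma]$. By \eqref{cont},
  $R\in I_P$. So one of the sets $E_\sigma$ is positive, and
  we take it for $E$.
\end{proof}

\begin{proposition}\label{dense}
  Let $B\subseteq X$ be a positive Borel set and let
  $f:B\to\omega^\omega$ be Borel. Then there is a wide set
  $D\subseteq B$ such that $f\har D$ is continuous in the
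  Baire topology.
\end{proposition}

\begin{proof}
  Fix a complete separable metric $d$ on $B$ whose topology
  refines the Baire topology and makes $f$ continuous. In
  this proof diameters, and closures $\overline A$ of sets
  $A\subseteq B$, are taken in $(B,d)$. Note that clopen sets
  and cylinders have $d$-clopen traces on $B$. By
  separability, every positive subset of $B$ has positive
  subsets of arbitrarily small diameter.

  \begin{claim}
    Let $A\subseteq B$ be positive and $\varepsilon>0$. There
    are distinct sequences $\sigma_n$, $n<\omega$, all of the
    same length, and positive sets $A_n\subseteq
    A\cap[\sigma_n]$ of diameter $<\varepsilon$, such that
    every clopen set which meets $A_0$ contains some $A_n$
    with $n\geq1$.
  \end{claim}

  \begin{proof}
    Take $\sigma_0$ and $E$ from Lemma~\ref{boundary}, and a
    positive $A_0\subseteq E$ of diameter $<\varepsilon$.
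    List the clopen sets which meet $A_0$ as
    $U_1,U_2,\ldots$\,. At step $n\geq1$ the open set
    $U_n\setminus\bigcup_{0<j<n}[\sigma_j]$ meets $A_0$,
    because $A_0\subseteq[\sigma_0]$. Hence $(U_n\cap
    A)\setminus\bigcup_{j<n}[\sigma_j]$ is positive. There
    are only countably many sequences of length $|\sigma_0|$,
    so this set has positive intersection with $[\sigma_n]$
    for one of them, $\sigma_n$, which must differ from the
    earlier ones. Let $A_n$ be a positive subset of that
    intersection of diameter $<\varepsilon$.
  \end{proof}

  Put $A_\emptyset=B$ and $\sigma_\emptyset=\emptyset$. For
  $s\in\omega^{<\omega}$, given a positive
  $A_s\subseteq[\sigma_s]$, apply the Claim to $A_s$ and
  $\varepsilon=2^{-|s|}$ to get $\sigma_{s\cat n}$ and
  $A_{s\cat n}$ for $n<\omega$. The sequences $\sigma_{s\cat
    n}$ are distinct, have a common length $\ell_s$ and are
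  comparable with $\sigma_s$, so they extend $\sigma_s$
  properly. It follows that $\sigma_s\subseteq\sigma_t$ if
  and only if $s\subseteq t$. Let $T$ be the tree of all
  initial segments of the sequences $\sigma_s$, and let
  $D=\lim T$. We show that
  \begin{equation}\label{closure}
    D_{\sigma_s}\subseteq\overline{A_s}\qquad\text{for every }s.
  \end{equation}

  Let $x\in D_{\sigma_s}$. Then $x\har\ell_s\subseteq\sigma_t$
  for some $t$, which must properly extend $s$. So
  $x\har\ell_s=\sigma_{s\cat n}$ for $n=t(|s|)$. Repeating
  this, we find $z\in\omega^\omega$ extending $s$ with
  $x=\bigcup_k\sigma_{z\har k}$. By completeness, the sets
  $\overline{A_{z\har k}}$ have a common point. This point
  lies in every $[\sigma_{z\har k}]$, so it is $x$. This
  proves \eqref{closure}.

  In particular $D\subseteq B$. Moreover, the sets
  $D_{\sigma_{z\har k}}$ above are Baire neighborhoods of $x$
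  in $D$ whose diameters tend to $0$. Since $f$ is
  $d$-continuous, $f\har D$ is Baire-continuous.

  Finally, let $\tau\in T$, say $\tau\subseteq\sigma_s$. We
  check \eqref{nwd} for $\tau'=\sigma_{s\cat0}$. If a clopen
  set $U$ meets $D_{\tau'}$, then it meets $A_{s\cat0}$ by
  \eqref{closure}, so it contains $A_{s\cat n}$ for some
  $n\geq1$. By \eqref{closure} again, $U$ contains
  $D_{\sigma_{s\cat n}}$, which is a nonempty subset of
  $D_\tau\setminus[\tau']$. Thus $T$ is wide.
\end{proof}

\begin{remark}
  Nothing is assumed about the definability of the sets
  $A_s$. The hypothesis that $B$ is Borel serves only to
  provide the metric $d$.
\end{remark}

\section{Continuous reading of names}\label{sec:crn}

The function $f$ was included in Proposition~\ref{dense} for
the sake of the following theorem.

\begin{theorem}[Sabok, \cite{Sab}]\label{crn}
  For every $B\in\St$ and every Borel $f:B\to\omega^\omega$
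  there is $D\in\St$ such that $D\subseteq B$ and $f\har D$
  is Baire-continuous. That is, $\St$ has continuous reading
  of names in the Baire topology.
\end{theorem}

\begin{proof}
  The set $D$ given by Proposition~\ref{dense} belongs to
  $\St$ by Proposition~\ref{positive}.
\end{proof}

\section{Factorization}\label{sec:factor}

The proofs of Theorems~\ref{trees} and~\ref{crn} are now
complete. In this section we prove the stronger form of
Proposition~\ref{positive} found in \cite{Sab}.

\begin{proposition}[Sabok, \cite{Sab}]\label{factor}
  For every wide set $D$ there are topological embeddings
  $\varphi$ and $\psi$ which make this square commute:
  $$
  \begin{CD}
    \omega^\omega @>\psi>> P[D]\\
    @AAPA @AA{P\har D}A\\
    X @>\varphi>> D
  \end{CD}
  $$
\end{proposition}

\begin{proof}
  It suffices to find $\varphi:X\to D$ which is an embedding
  for the Cantor topologies and also for the Baire
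  topologies, since then we can put $\psi=P\circ\varphi\circ
  P^{-1}$.

  Let $D=\lim T$. Each $D_\tau$, $\tau\in T$, has a nonempty
  nowhere dense subset, so it is infinite. Also, for $\tau\in
  T$,
  \begin{equation}\label{step}
    \text{if a Baire-open $W$ meets $D_\tau$, then some
      $\tau'\rhd\tau$ has $[\tau']\subseteq W$.}
  \end{equation}
  Indeed, take $\rho\supseteq\tau$ in $T$ with
  $[\rho]\subseteq W$, and any $\tau'\rhd\rho$.

  Say that $x,y\in X$ are in the same \emph{$n$-cell} if
  $\min(x(i),n)=\min(y(i),n)$ for all $i<n$. The $n$-cells
  form finite clopen partitions of $X$, which refine one
  another as $n$ grows and separate points. Let $k_n(x)$ be
  the least $i<n$ with $x(i)=n$, or $n$ if there is no such
  $i$. This number depends only on the $(n+1)$-cell of $x$.
  Fix a metric of diameter at most $1$ for the Cantor
  topology.

  By induction on $n$ we define a chain
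  $\tau^n_0(x)\lhd\dots\lhd\tau^n_n(x)$ in $T$ and a clopen
  set $U^n(x)$, both depending only on the $n$-cell of $x$,
  so that:
  \begin{enumerate}
  \item[(i)] $U^n(x)$ meets $D_{\tau^n_n(x)}$ and has
    diameter at most $2^{-n}$, $U^{n+1}(x)\subseteq U^n(x)$,
    and different $n$-cells get disjoint sets $U^n$;
  \item[(ii)] for $k=k_n(x)$ we have
    $\tau^{n+1}_i(x)=\tau^n_i(x)$ for all $i\leq k$, and if
    $k<n$, then
    $[\tau^{n+1}_{k+1}(x)]\cap[\tau^n_{k+1}(x)]=\emptyset$.
  \end{enumerate}
  Start with $\tau^0_0=\emptyset$ and $U^0=X$. Given stage
  $n$, fix an $(n+1)$-cell and drop $x$ from the notation.
  Put $W=U^n$ if $k=n$, and $W=U^n\setminus[\tau^n_{k+1}]$ if
  $k<n$. Then $W$ meets $D_{\tau^n_k}$, by (i) and, in the
  second case, \eqref{nwd}. Keep the nodes with indices up to
  $k$, choose $\tau^{n+1}_{k+1}\rhd\tau^n_k$ with
  $[\tau^{n+1}_{k+1}]\subseteq W$ by \eqref{step}, and
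  continue the chain arbitrarily up to $\tau^{n+1}_{n+1}$.
  Now each of the finitely many $(n+1)$-cells has an infinite
  set $D_{\tau^{n+1}_{n+1}}\subseteq U^n$. Pick distinct
  points, one from each of these sets, and let the sets
  $U^{n+1}$ be sufficiently small clopen neighborhoods of
  these points.

  Let $\varphi(x)$ be the only point of $\bigcap_n U^n(x)$.
  By (i), $\varphi$ is continuous and injective, so by
  compactness it is an embedding for the Cantor topologies.

  Call $N$ \emph{$i$-large} for $x$ if $N\geq i$ and $N$
  exceeds all finite values of $x\har i$. In that case
  $k_n(x)\geq i$ for all $n\geq N$, so by (ii) the node
  $\tau^n_i(x)$ is the same for all $n\geq N$. Call it
  $\tau_i(x)$. The closed set $[\tau_i(x)]$ meets every
  $U^n(x)$, so it contains $\varphi(x)$. The chains are
  strictly increasing, so $|\tau_i(x)|\geq i$, and therefore
  $\varphi(x)\in D$. If $y\har N=x\har N$, then $N$ is
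  $i$-large for $y$ too and $\tau_i(y)=\tau_i(x)$, whence
  $\varphi(y)\har i=\varphi(x)\har i$. Thus $\varphi$ is
  Baire-continuous.

  For the Baire-continuity of the inverse, fix $x$. By
  induction on $i$ we find a Baire neighborhood $V_i$ of
  $\varphi(x)$ such that $\varphi(y)\in V_i$ implies $y\har
  i=x\har i$. Let $V_0=X$. Given $V_i$, take $N$ which is
  $(i+1)$-large for $x$ and put
  $$V_{i+1}=V_i\cap U^N(x)\cap[\tau_{i+1}(x)].$$
  Suppose that $\varphi(y)\in V_{i+1}$ but $y(i)\neq x(i)$.
  We know that $y\har i=x\har i$ and that $y$ is in the
  $N$-cell of $x$. So $x(i)=\omega$ and $y(i)=m$ with $N\leq
  m<\omega$. Hence $k_m(y)=i<m$, while $k_n(y)>i$ for all
  other $n\geq N$. By (ii), the node $\tau^n_{i+1}(y)$ equals
  $\tau_{i+1}(x)$ for $N\leq n\leq m$ and equals
  $\tau_{i+1}(y)$ for $n>m$, and these two nodes have
  disjoint cylinders. This is impossible, as $\varphi(y)$
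  lies in both.
\end{proof}

We thus recover the corollaries drawn in \cite{Sab},
including the density of compact sets in $\St$, without
appeal to Theorem~\ref{compact}.

\begin{corollary}
  If $B$ is a positive Borel set, then there are embeddings
  as in Proposition~\ref{factor} with $B$ in place of $D$,
  and $B$ contains a compact wide set.
\end{corollary}

\begin{proof}
  Apply Proposition~\ref{factor} to a wide subset of $B$, and
  let $K$ be the range of $\varphi$. It is compact, so
  $K=\lim S$ for a tree $S$. Given $\tau\in S$, take $\rho$
  such that $\varphi$ maps $[\rho]$ into $[\tau]$. Since
  $[\rho\cat\omega]$ is nowhere dense in $[\rho]$, its image
  under $\varphi$ is nowhere dense in $K\cap[\tau]$. This
  image is also nonempty and Baire-open in $K$, so it
  contains $K\cap[\tau']$ for some $\tau'\supseteq\tau$ in
  $S$. Hence $S$ is wide.
\end{proof}

\end{document}
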